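\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\HIw}{\mathbf{H}^1_{\mathrm{Iw}}(T)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The $\sharp/\flat$ decomposition by a geometric series]
{The $\sharp/\flat$ decomposition at supersingular primes:\\
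A proof by geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sprung's theorem that the $p$-adic $L$-function of an
elliptic curve at a good supersingular prime is an explicit combination of two
Iwasawa functions $L_p^\sharp$ and $L_p^\flat$ coming from Kato's zeta element.
A geometric series turns the three-term norm relation, which is a congruence,
into an exact recurrence in the Iwasawa algebra. Up to sign, the two Iwasawa
functions are its initial values. The proof covers every good supersingular
prime, including $2$, and every tame character.
\end{abstract}

\maketitle

\section{Introduction}

In the 1970s, Amice and V\'elu \cite{AV} and Vi\v{s}ik \cite{V} attached
$p$-adic $L$-functions $L_p(E,\alpha,X)$ to a modular elliptic curve $E/\Q$ at
a prime $p$ of good supersingular reduction, one for each root $\alpha$ of
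$Y^2-a_pY+p$. These power series have unbounded coefficients, so they cannot
generate ideals of the Iwasawa algebra. For $a_p=0$, Pollack \cite{P1}
expressed them through two bounded series, which Kobayashi \cite{Ko} then
obtained by applying two Coleman maps to Kato's zeta element. Sprung \cite{S1}
removed the hypothesis $a_p=0$ from both constructions. The purpose of this
article is to give a simpler proof of his main theorem.

The difficulty is algebraic. Let $\Lambda$ be the Iwasawa algebra,
$\omega_n=(1+X)^{p^n}-1$, $\Phi_n=\omega_n/\omega_{n-1}$ and
$\Lambda_n=\Lambda/\omega_n$. Arithmetic supplies elements
$\theta_n\in\Lambda_n$ with
\begin{equation}\label{cong}
\theta_{n+1}\equiv a_p\theta_n-\Phi_n\theta_{n-1}\pmod{\omega_n}
\qquad(n\ge1),
\end{equation}
and two elements of $\Lambda$ have to be extracted from them. In \cite{S1} this
takes three steps. One factors $(\theta_n,\Phi_n\theta_{n-1})$ through a matrix
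$\cH_n$ at each finite level. One checks that the factors, which are defined
only modulo $\ker\cH_n$, are compatible. Finally, one proves that
$\varprojlim\Lambda_n^2/\ker\cH_n$ is $\Lambda^2$.

The theorem has since been reproved and extended. Lei, Loeffler and Zerbes
\cite{LLZ} obtained decompositions of this kind from Wach modules. Sprung
\cite{S2} treated forms of weight two using Mazur--Tate elements, and
B\"uy\"ukboduk and Lei \cite{BL} treated representations of higher dimension.
The shortest argument we know is that of Burungale, B\"uy\"ukboduk and Lei
\cite[\S3]{BBL}, written for anticyclotomic theta elements. It does the first
step by an induction with adjugate matrices, quotes the third from \cite{BL},
and passes to the limit with a lemma of Perrin-Riou \cite[\S1.2]{PR}.
Gajek-Leonard and Lei \cite{GL} have recently used this method in the
cyclotomic setting, in weights up to $p+1$. All three steps are present in each
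of \cite{S2,BL,BBL,GL}.

\medskip
\noindent\textbf{Overview.}
We prove the following statement, which is \cite[Main Theorem 6.12]{S1}.

\begin{theorem}[Sprung]\label{intro}
Let $p$ be any prime of good supersingular reduction for $E$, and $\eta$ any
character of the torsion subgroup of $\Z_p^\times$. Then
\[
L_p(E,\alpha,\eta,X)=L_p^\sharp(E,\eta,X)\log_\alpha^\sharp(1+X)
+L_p^\flat(E,\eta,X)\log_\alpha^\flat(1+X).
\]
\end{theorem}

Here $\log_\alpha^\sharp$ and $\log_\alpha^\flat$ are explicit series of growth
$O(\log_p(1+X)^{1/2})$. The functions $L_p^\sharp$ and $L_p^\flat$ are the
images of Kato's zeta element under two Coleman maps. They lie in $\Z_p[[X]]$
for odd $p$, and in $\Q\otimes\Z_2[[X]]$ for $p=2$. We construct the
logarithms and the Coleman maps below, with the normalizations of \cite{S1}.

The idea is to choose the representatives of the $\theta_n$ well. There is
exactly one choice $\Theta_n\in\Lambda$ for which \eqref{cong} becomes an
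equality. Indeed, the corrections to arbitrary representatives must solve a
linear equation $(1-U)y=e$, and $U$ is topologically nilpotent because
$p\mid a_p$. The pair we want is $(-\Theta_1,-\Theta_0)$. This replaces all
three steps above. Nothing is factored at finite level, and neither the kernels
nor their inverse limit appear. On the analytic side, one bound on binomial
coefficients gives the convergence of the logarithms, their growth, and the
final identity. No uniqueness theorem for functions of slow growth is needed.

The new ingredient is this lifting argument, which we have not found in the
literature. Its consequence, Corollary~\ref{factor}, is known
(cf.\ \cite[\S3.2]{BBL}). The local points of Section~\ref{points} are
Kobayashi's \cite[\S8]{Ko}, as extended in \cite{P2,S1}, and the Gauss sum
computation in Proposition~\ref{values} follows \cite{Ko,S1}. The binomial
bound is the classical estimate underlying \cite{AV,V,PR}. Deducing convergence
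of the matrices from a congruence modulo $\omega_n$ follows \cite[\S2.2]{BL},
and working with Riemann sums follows \cite{S2}.

No result of \cite{S1} is used. We quote Honda's theorem on formal groups, the
standard properties of the local Tate pairing, Kato's reciprocity law, and the
construction of $L_p(E,\alpha,\eta,X)$. These are needed already to define the
terms of the theorem. We do not revisit the applications to Selmer groups in
\cite[\S7]{S1}.

Section~\ref{points} fixes notation and constructs the local points.
Section~\ref{lifts} proves the Lifting Lemma. The logarithms are constructed in
Section~\ref{logs} and the Coleman maps in Section~\ref{coleman}. The theorem
is proved in Section~\ref{main}.

\section{The points $c_n$}\label{points}

\noindent\textbf{Notation.}
Throughout, $E/\Q$ has good reduction at $p$, and $p\mid a_p$. The polynomial
$Y^2-a_pY+p$ is Eisenstein, so its roots $\alpha,\bar\alpha$ are distinct,
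conjugate over $\Q_p$, and of absolute value $p^{-1/2}$. Put
$\cO=\Z_p[\alpha]$. Fix embeddings of $\overline\Q$ into $\C$ and $\C_p$, and
let $\zeta_{p^m}=e^{2\pi i/p^m}$.

For $n\ge0$, the letter $N$ stands for $n+1$ when $p$ is odd and for $n+2$ when
$p=2$. Let $k_n=\Q_p(\zeta_{p^N})$ and $\G_n=\Gal(k_n/\Q_p)$. Write
$\varprojlim\G_n=\Z_p^\times=\Delta\times\Gamma$, with $\Delta$ finite and
$\Gamma=1+2p\Z_p$. A topological generator $\gamma=1+X$ of $\Gamma$ gives
\[
\Lambda=\Z_p[[\Z_p^\times]]=\Z_p[\Delta][[X]],\qquad
\Lambda_n=\Z_p[\G_n]=\Lambda/\omega_n .
\]
The polynomials $\omega_n$ and $\Phi_n=\sum_{j=0}^{p-1}(1+X)^{jp^{n-1}}$ are
not zero divisors in $\Lambda$. The image of $\Phi_n$ in $\Lambda_n$ is the sum
of the elements of $\Gal(k_n/k_{n-1})$, and $\Phi_{n+1}\equiv p\pmod{\omega_n}$
in $\Z[X]$.

For $0<r<1$, put $|\sum b_mX^m|_r=\sup|b_m|r^m$. The series converging on the
open unit disc of $\C_p$ form a complete space for this family of norms. Let
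$\lambda_r=|\log_p(1+X)|_r$. A series $g$ is $O(\log_p(1+X)^{1/2})$ if
$|g|_r=O(\lambda_r^{1/2})$ as $r\to1$. The identity
$\binom{p^n}{m}=\frac{p^n}{m}\binom{p^n-1}{m-1}$ shows that
$|\omega_n|_r\le\min(1,p^{-n}\lambda_r)$. Hence
\begin{equation}\label{bound}
|\alpha^{-n}\omega_n|_r\le\min\bigl(p^{n/2},\,p^{-n/2}\lambda_r\bigr)
\le\lambda_r^{1/2}.
\end{equation}
In particular, $\alpha^{-n}\omega_n\to0$.

Let $\hat E$ be the formal group of a minimal model of $E$, with invariant
differential $\omega_E$ and logarithm $\log_{\hat E}$. For a finite extension
$k/\Q_p$, we write $\hat E(k)$ for the $\Z_p$-module of its points in the
maximal ideal of $k$. The following result holds for all $p$.

\begin{theorem}[Honda {\cite[Theorems 2 and 9]{H}}]\label{honda}
Suppose that $g\in X\Q_p[[X]]$ satisfies $g'(0)\in\Z_p^\times$ and
$pg(X)-a_pg(X^p)+g(X^{p^2})\in p\Z_p[[X]]$. Then
$g=\log_{\hat E}\circ\,\iota$ for some $\iota\in X\Z_p[[X]]$.
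\end{theorem}

Define $x_{-1}=0$, $x_0=1$ and $px_k=a_px_{k-1}-x_{k-2}$ for $k\ge1$. By
induction $|x_k|\le p^{k/2}$, so $f=\sum_{k\ge0}x_k\omega_k$ converges by
\eqref{bound}. Put $f_m=f(\zeta_{p^m}-1)$ and $\kappa=p/(p+1-a_p)$.

\begin{proposition}\label{cn}
There are points $c_n\in\hat E(k_n)$, $n\ge0$, with
$\log_{\hat E}c_n=\kappa+f_N$. For $n\ge1$,
\begin{enumerate}
\item[(a)] $\log_{\hat E}c_n\in\zeta_{p^N}+k_{n-1}$;
\item[(b)] $\Tr_{k_{n+1}/k_n}c_{n+1}$ and $a_pc_n-c_{n-1}$ have the same
logarithm.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\omega_k\circ\omega_j=\omega_{k+j}$, the recurrence for $x_k$ gives
\begin{equation}\label{fe}
pf(X)-a_pf(\omega_1)+f(\omega_2)=pX.
\end{equation}
The derivative $f'=\sum p^kx_k(1+X)^{p^k-1}$ lies in $1+p\Z_p[[X]]$, so
$f=\sum b_mX^m/m$ with $b_m\in\Z_p$ and $b_1\in\Z_p^\times$. From
$\omega_j\equiv X^{p^j}\pmod p$ we get $\omega_j^m\equiv X^{p^jm}\pmod{pm}$ in
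$\Z_p[X]$, and therefore $f(\omega_j)-f(X^{p^j})\in p\Z_p[[X]]$. By \eqref{fe},
Theorem~\ref{honda} applies to $f$.

The point $d_m=\iota(\zeta_{p^m}-1)$ has logarithm $f_m$. As $f_1=\zeta_p-1$
has trace $-p$, and $p+1-a_p$ is a unit, we may take
\[
c_n=d_N-(p+1-a_p)^{-1}\Tr_{\Q_p(\zeta_p)/\Q_p}d_1 .
\]
For $m\ge2$, evaluating \eqref{fe} gives
$f_m=\zeta_{p^m}-1+(a_pf_{m-1}-f_{m-2})/p$. The case $m=N$ proves (a). The case
$m=N+1$ gives $\Tr_{k_{n+1}/k_n}f_{N+1}=-p+a_pf_N-f_{N-1}$, and (b) follows
because $p\kappa-p=a_p\kappa-\kappa$.
\end{proof}

\section{Construction of the exact lifts $\Theta_n$}\label{lifts}

Since $\Phi_n\omega_{n-1}=\omega_n$, a class $\theta_{n-1}\in\Lambda_{n-1}$
determines $\Phi_n\theta_{n-1}\in\Lambda_n$. This is the meaning of the last
term in \eqref{cong}.

\begin{lemma}[Lifting Lemma]\label{lift}
Let $\theta_n\in\Lambda_n$, $n\ge0$, satisfy \eqref{cong}. There is exactly one
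sequence of lifts $\Theta_n\in\Lambda$ of the $\theta_n$ such that
\begin{equation}\label{rec}
\Theta_{n+1}=a_p\Theta_n-\Phi_n\Theta_{n-1}\qquad(n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Choose any lifts $t_n$, and define $e=(e_n)_{n\ge0}$ by
$t_{n+1}-a_pt_n+\Phi_nt_{n-1}=\omega_ne_{n-1}$. Every sequence of lifts has the
form $\Theta_n=t_n-\omega_ny_n$ for a unique $y\in\prod_{n\ge0}\Lambda$.
Substituting in \eqref{rec} and cancelling $\omega_n$, we obtain the equivalent
condition
\[
y_{n-1}-a_py_n+\Phi_{n+1}y_{n+1}=e_{n-1}\qquad(n\ge1).
\]
This reads $(1-U)y=e$, where $(Uy)_{n-1}=a_py_n-\Phi_{n+1}y_{n+1}$. Both $a_p$
and $\Phi_{n+1}$ lie in the ideal $I=(p,X)$, so $U^k$ takes values in
$\prod I^k$. Since $\Lambda$ is $I$-adically complete and separated, $1-U$ is
bijective, with inverse $1+U+U^2+\cdots$.
\end{proof}

Sprung's matrices are the transfer matrices of the recurrence \eqref{rec}.

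\begin{definition}
For $n\ge1$, let
\[
A=\begin{pmatrix}a_p&p\\-1&0\end{pmatrix},\quad
\cA_n=\begin{pmatrix}a_p&\Phi_n\\-1&0\end{pmatrix},\quad
\tilde Y=\begin{pmatrix}0&1\\-1&-a_p\end{pmatrix},\quad
\cH_n=\tilde Y\cA_1\cdots\cA_n .
\]
\end{definition}

\begin{corollary}\label{factor}
In Lemma~\ref{lift}, $w=(-\Theta_1,-\Theta_0)$ is the unique vector in
$\Lambda^2$ such that
$w\cH_n\equiv(\theta_n,\Phi_n\theta_{n-1})\pmod{\omega_n}$ for all $n\ge1$.
\end{corollary}

\begin{proof}
Each $w\in\Lambda^2$ equals $(-\Theta'_1,-\Theta'_0)$ for exactly one solution
$\Theta'$ of \eqref{rec}. Since $\cH_1=-\operatorname{diag}(1,\Phi_1)$,
induction gives $w\cH_n=(\Theta'_n,\Phi_n\Theta'_{n-1})$. So the congruences
say precisely that $\Theta'_n$ lifts $\theta_n$ for all $n\ge0$.
\end{proof}

\section{Construction and growth of the logarithms}\label{logs}

The column vector $v_\alpha=(1,-\alpha^{-1})^{\mathsf T}$ satisfies
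$Av_\alpha=\alpha v_\alpha$. Put
\begin{equation}\label{elln}
\ell_n=\cH_nA^{-N}v_\alpha=\alpha^{-N}\cH_nv_\alpha
\in\alpha^{-N-1}\cO[X]^2 .
\end{equation}

\begin{lemma}[Logarithm Lemma]\label{conv}
The $\ell_n$ converge on the open unit disc. The entries of the limit are
$O(\log_p(1+X)^{1/2})$, and the limit agrees with $\ell_n$ at the roots of
$\omega_n$.
\end{lemma}

\begin{proof}
Because $\cA_{n+1}\equiv A\pmod{\omega_n}$, we have
\[
\ell_{n+1}-\ell_n=\alpha^{-N-1}\cH_n(\cA_{n+1}-A)v_\alpha
\in\alpha^{-N-2}\omega_n\cO[X]^2 .
\]
By \eqref{bound}, these differences tend to $0$, and their entries have norm at
most $p^2\lambda_r^{1/2}$. This proves the first two assertions. The third
holds since $\omega_n\mid\omega_m$ for $m\ge n$.
\end{proof}

\begin{definition}
Let $\log_\alpha^\sharp(1+X)$ and $\log_\alpha^\flat(1+X)$ be the first and
second entries of $\lim\ell_n$.
\end{definition}

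As $v_\alpha$ and $v_{\bar\alpha}$ are linearly independent, the matrix
$\cH=\lim\cH_nA^{-N}$ exists too, with the same growth, and
$\lim\ell_n=\cH v_\alpha$. Thus we have recovered \cite[Definition 6.8]{S1}.

\section{Construction of $\Col^\sharp$ and $\Col^\flat$}\label{coleman}

Let $T$ be the $p$-adic Tate module of $E$, and let
$\HIw=\varprojlim H^1(k_n,T)$, the limit being taken under corestriction. The
Kummer map and the cup product give the Galois-invariant local Tate pairing
$(\ ,\ )_n\colon\hat E(k_n)\times H^1(k_n,T)\to\Z_p$. In the coordinate given
by $\omega_E$, the dual exponential $\exp^*\colon H^1(k_n,T)\to k_n$ is
characterized by
\[
(x,z)_n=\Tr_{k_n/\Q_p}\bigl(\log_{\hat E}(x)\exp^*(z)\bigr)
\]
(see \cite[\S8.7]{Ko}). Following Kurihara \cite{Ku}, put
\begin{equation}\label{P}
P_{n,x}(z)=\sum_{\sigma\in\G_n}(x^\sigma,z)_n\,\sigma
=\Bigl(\sum_{\sigma\in\G_n}\log_{\hat E}(x)^\sigma\sigma\Bigr)
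\Bigl(\sum_{\sigma\in\G_n}\exp^*(z)^\sigma\sigma^{-1}\Bigr)\in\Lambda_n .
\end{equation}
The second equality comes from writing out the trace. The map $P_{n,x}$ is
$\Lambda_n$-linear, and it depends only on $\log_{\hat E}x$.

\begin{proposition}\label{col}
There is a unique map $\Col=(\Col^\sharp,\Col^\flat)\colon\HIw\to\Lambda^2$
such that
\begin{equation}\label{coldef}
\Col(z)\,\cH_n\equiv\bigl(P_{n,c_n}(z_n),\,P_{n,c_{n-1}}(z_n)\bigr)
\pmod{\omega_n}
\end{equation}
for all $z=(z_n)$ and all $n\ge1$. It is $\Lambda$-linear.
\end{proposition}

\begin{proof}
The projection formula says that $(x,z_{n+1})_{n+1}=(x,z_n)_n$ for
$x\in\hat E(k_n)$. Grouping the terms of the first sum in \eqref{P} into
cosets, we deduce
\begin{align*}
P_{n+1,x}(z_{n+1})&\equiv P_{n,\Tr_{k_{n+1}/k_n}x}(z_n)\pmod{\omega_n}
&&\text{for }x\in\hat E(k_{n+1}),\\
P_{n,x}(z_n)&=\Phi_nP_{n-1,x}(z_{n-1})&&\text{for }x\in\hat E(k_{n-1}).
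\end{align*}
Put $\theta_n=P_{n,c_n}(z_n)$. The second formula gives
$P_{n,c_{n-1}}(z_n)=\Phi_n\theta_{n-1}$. The first, with
Proposition~\ref{cn}(b), then gives \eqref{cong}. Now apply
Corollary~\ref{factor}. Linearity follows from uniqueness.
\end{proof}

Our $c_n$ have the same logarithms as the points used in \cite{S1}, and the map
of \cite[Proposition 5.3 and Definition 5.9]{S1} satisfies \eqref{coldef} by
its definition. So $\Col$ is Sprung's Coleman map. We extend it linearly to
$\Q\otimes\HIw$.

\section{The functions $L_p^\sharp$ and $L_p^\flat$}\label{main}

Fix a character $\eta\colon\Delta\to\Z_p^\times$, and extend it to the
$\Z_p[[X]]$-algebra map $\eta\colon\Lambda\to\Z_p[[X]]$. Below, $\pm$ is the
sign of $\eta(-1)$, and $\Omega_E^\pm$ is the corresponding N\'eron period. The
letter $\psi$ denotes a character of $\G_n$, $n\ge1$, of conductor $p^N$ and
with $\psi|_\Delta=\eta$. Its Gauss sum
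$\tau(\psi)=\sum_{\sigma\in\G_n}\psi(\sigma)\zeta_{p^N}^\sigma$ satisfies
$\tau(\psi)\tau(\bar\psi)=\eta(-1)p^N$.

\begin{theorem}[Kato {\cite[Theorem 12.5]{Ka}}; see also
{\cite[Theorem 5.2]{Ko}}]\label{kato}
The localization $\mathbf z^\pm=(z_n^\pm)\in\Q\otimes\HIw$ of Kato's zeta
element satisfies, for every $\psi$ as above,
\[
\sum_{\sigma\in\G_n}\bar\psi(\sigma)\exp^*(z_n^\pm)^\sigma
=\frac{L(E,\bar\psi,1)}{\Omega_E^\pm}.
\]
If the supersingular prime $p$ is odd, then $\mathbf z^\pm\in\HIw$.
\end{theorem}

\begin{definition}
As in \cite[Definition 6.1]{S1}, put
\[
\bigl(L_p^\sharp(E,\eta,X),\,L_p^\flat(E,\eta,X)\bigr)
=\eta(-1)\cdot\eta\bigl(\Col(\mathbf z^\pm)\bigr).
\]
Both entries lie in $\Z_p[[X]]$ for odd $p$, and in $\Q\otimes\Z_2[[X]]$ for
$p=2$.
\end{definition}

We recall the classical $p$-adic $L$-function from
\cite[Chapter I, \S\S10--14]{MTT}. The modular symbols $[s]^\pm$ of $E$, for
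$s\in\Q$ and normalized by $\Omega_E^\pm$, are rational numbers with bounded
denominators. The rule
\[
\mu(b+p^m\Z_p)=\alpha^{-m}[b/p^m]^\pm-\alpha^{-m-1}[b/p^{m-1}]^\pm
\]
defines a distribution on $\Z_p^\times$. The analytic function
$L(X)=L_p(E,\alpha,\eta,X)$ on the open unit disc is the pointwise limit of the
Riemann sums
\[
R_n(X)=\sum_{\delta\in\Delta}\ \sum_{j=0}^{p^n-1}
\eta(\delta)\,\mu(\delta\gamma^j+p^N\Z_p)\,(1+X)^j .
\]
By additivity of $\mu$, it agrees with $R_n$ at the roots of $\omega_n$. Its
interpolation property is
\begin{equation}\label{interp}
L(\psi(\gamma)-1)=\frac{p^N}{\alpha^N\tau(\bar\psi)}\cdot
\frac{L(E,\bar\psi,1)}{\Omega_E^\pm}.
\end{equation}

Now put $S_n=\bigl(L_p^\sharp(E,\eta,X),L_p^\flat(E,\eta,X)\bigr)\ell_n$ and
$S=\lim S_n$. Our goal is $S=L$.

\begin{proposition}\label{values}
If $\zeta\ne1$ is a root of unity of $p$-power order, then
$S(\zeta-1)=L(\zeta-1)$.
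\end{proposition}

\begin{proof}
Let $p^n$ be the order of $\zeta$, and choose $\psi$ with $\psi(\gamma)=\zeta$.
As $\psi$ is nontrivial on $\Gal(k_n/k_{n-1})$, the map
$u\mapsto\sum_{\sigma\in\G_n}\psi(\sigma)u^\sigma$ kills $k_{n-1}$. It
therefore sends $\log_{\hat E}c_{n-1}$ to $0$ and, by Proposition~\ref{cn}(a),
sends $\log_{\hat E}c_n$ to $\tau(\psi)$. Apply $\psi$ to \eqref{coldef} for
$z=\mathbf z^\pm$, and multiply on the right by $\eta(-1)\alpha^{-N}v_\alpha$.
By \eqref{elln}, \eqref{P} and Theorem~\ref{kato}, the result is
\[
S_n(\zeta-1)=\frac{\eta(-1)\tau(\psi)}{\alpha^N}\cdot
\frac{L(E,\bar\psi,1)}{\Omega_E^\pm}.
\]
The left side is $S(\zeta-1)$ by Lemma~\ref{conv}, and the right side is
$L(\zeta-1)$ by \eqref{interp}.
\end{proof}

\begin{maintheorem}\label{mainthm}
For every good supersingular prime $p$, either root $\alpha$, and every $\eta$,
\[
L_p(E,\alpha,\eta,X)=L_p^\sharp(E,\eta,X)\log_\alpha^\sharp(1+X)
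+L_p^\flat(E,\eta,X)\log_\alpha^\flat(1+X).
\]
\end{maintheorem}

\begin{proof}
At the roots of $\omega_n$ we have $S_n=S$ and $R_n=L$. So by
Proposition~\ref{values}, the series $D_n=X(S_n-R_n)$ vanishes at all $p^n$ of
these roots. By \eqref{elln} and the formula for $\mu$, there is an integer
$d\ge1$, independent of $n$, with $d\alpha^{N+1}D_n\in\cO[[X]]$. Weierstrass
division of this series by $\omega_n$ leaves a remainder of degree less than
$p^n$ with $p^n$ zeros, which must be $0$. Hence
\[
D_n\in d^{-1}\alpha^{-N-1}\omega_n\,\cO[[X]],
\]
and $D_n\to0$ by \eqref{bound}. Thus $X(S-L)$ vanishes on the open unit disc,
and $S=L$.
\end{proof}

\begin{remark}\label{unique}
The identity determines $(L_p^\sharp,L_p^\flat)$ among pairs in
$\Q\otimes\Z_p[[X]]^2$. Indeed, if such a pair $w$ has $w\cH v_\alpha=0$, then
conjugation over $\Q_p$ gives $w\cH v_{\bar\alpha}=0$, so $w\cH=0$. But
$\cH(0)$ is $\tilde YA^{-1}$ or $\tilde YA^{-2}$, which is invertible, so
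$w=0$.
\end{remark}

\begin{remark}
If one only wants a bounded pair satisfying the identity, as in \cite{S2}, then
the points $c_n$ and Galois cohomology can be omitted. Take for $\theta_n$ the
Mazur--Tate element $\sum_{b\in(\Z/p^N)^\times}[b/p^N]^\pm\sigma_b$, where
$\sigma_b\in\G_n$ corresponds to $b$. The Hecke relation
$a_p[s]^\pm=[ps]^\pm+\sum_{j=0}^{p-1}[(s+j)/p]^\pm$ gives \eqref{cong}. After
clearing a common denominator, Corollary~\ref{factor} yields
$w\in\Q\otimes\Lambda^2$. By the definition of $\mu$, the series
$\eta(w)\ell_n$ agrees with $R_n$ at the roots of $\omega_n$, so the division
argument above gives $\eta(w)\cH v_\alpha=L$. By Remark~\ref{unique},
$\eta(w)$ is again $(L_p^\sharp,L_p^\flat)$.
\end{remark}

\begin{remark}
When $a_p=0$, the recurrence \eqref{rec} splits by parity:
\[
\Theta_{2m}=(-1)^m\Phi_1\Phi_3\cdots\Phi_{2m-1}\Theta_0,\qquad
\Theta_{2m+1}=(-1)^m\Phi_2\Phi_4\cdots\Phi_{2m}\Theta_1 .
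\]
These products of cyclotomic polynomials are the factors that Pollack and
Kobayashi divide out in their plus/minus constructions.
\end{remark}

\end{document}
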